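# Models of arithmetic on infinite-dimensional Euclidean space and on σ-compact sets of reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat, Hamkins and Wcisło proved that every countable model of $\mathrm I\Delta_0$ can be presented on $\mathbb Q$ with continuous operations. Glazer proved that no uncountable Polish space supports such a model. We show that every countable model of $\mathrm{PA}^-$ has a continuous presentation on $\mathbb Q$ that extends to a continuous presentation of an elementary extension on an uncountable $F_\sigma$ set of reals. The extension can instead be placed on the Euclidean space of finitely supported real sequences, or on any member of a large class of zero-dimensional spaces. We also determine which $F_\sigma$ sets of reals support the ring of a model of PA.

## 1. Introduction

The models of $\mathrm{PA}^-$ are the nonnegative parts $M$ of discretely ordered commutative rings $\mathbb Z^M$. A *continuous presentation* of a model or ring on a space $X$ is an isomorphic copy with universe $X$ whose addition and multiplication are continuous. We then say that $X$ *supports* the structure.

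### Previous results

The main theorem of Enayat, Hamkins and Wcisło [EHW] says that $\mathbb Q$ supports $M$ and $\mathbb Z^M$ for every countable $M\models \mathrm I\Delta_0$. They also showed that no $\mathbb R^n$ and no compact Hausdorff space supports a model of PA. Their uncountable separable metrizable examples come from Mlček's abstract embeddings into $\mathbb C$ [Ml], which give no control over the underlying space.

They asked whether an uncountable Polish space can support a model of PA. The answer is no.

**Glazer's theorem** [G, Corollary 1]. *No model of open induction on an uncountable Polish space has continuous addition and Borel multiplication.*

If continuity is dropped, every countable theory with an infinite model has a model on the Baire space whose definable relations are both $F_\sigma$ and $G_\delta$. This is due to Malitz, Mycielski and Reinhardt [MMR].

I know of no earlier example of an uncountable Borel subset of a Polish space, or of a connected metrizable space, that supports a model of PA.

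### New results

Let $\ell^2_f$ be the space of finitely supported real sequences with the Euclidean metric. Let $\mathbb R^\infty$ be the same set with the direct limit topology of $\mathbb R\subset\mathbb R^2\subset\cdots$.

Call a nonempty zero-dimensional separable metrizable space $X$ *ample* if it is meager in itself and every nonempty open subset contains a copy of $X\times X$ that is closed in $X$.

For example, $\mathbb Q\times Z^\omega$ is ample for every nonempty zero-dimensional separable metrizable $Z$. Indeed, it is meager in itself, is homeomorphic to its square, and has closed copies of itself in all nonempty open sets. Thus $\mathbb Q$, $\mathbb Q\times2^\omega$, $\mathbb Q\times\omega^\omega$ and $\mathbb Q^\omega$ are ample, and there are ample Borel sets of arbitrarily high rank.

**Theorem A.** *Let $M$ be a countable model of $\mathrm{PA}^-$, and let $X$ be $\ell^2_f$, $\mathbb R^\infty$, or any ample space. There is an elementary extension $M^*\succ M$ such that each of $M^*$ and $\mathbb Z^{M^*}$ has a continuous presentation on $X$ in which the standard natural numbers are dense.*

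Apart from $\mathbb R^\infty$, these spaces are metrizable and have no isolated points. By Sierpiński's characterization of $\mathbb Q$, the countable dense subspaces $M$ and $\mathbb Z^M$ are then copies of $\mathbb Q$. So Theorem A contains both parts of the main theorem of [EHW]. Here is a concrete form of the strengthening.

**Corollary B.** *For every countable $M\models\mathrm{PA}^-$ there are an uncountable $F_\sigma$ set $X$ with $\mathbb Q\subset X\subset\mathbb R$ and continuous operations $\oplus,\otimes$ on $X$ such that*
$$M\cong(\mathbb Q,\oplus,\otimes)\prec(X,\oplus,\otimes).$$
*The same holds for $\mathbb Z^M$.*

For models of PA, Glazer's theorem shows that $F_\sigma$ cannot be replaced by $G_\delta$. Combining Theorem A with the known obstructions gives two classifications.

**Corollary C.**

1. *An $F_\sigma$ set $X\subseteq\mathbb R$ supports the ring of a model of PA if and only if it is homeomorphic to $\mathbb N$, $\mathbb Q$ or $\mathbb Q\times2^\omega$. These are also exactly the homogeneous $F_\sigma$ sets of reals that support a model of PA.*
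2. *A metrizable real topological vector space of at most countable algebraic dimension supports a model of PA if and only if it is infinite-dimensional.*

The method also sharpens, for arithmetic, the results of [Ml] and [MMR].

**Theorem D.** *Let $M$ be a countable model of $\mathrm{PA}^-$.*

1. *Some uncountable $\sigma$-compact subset of $\mathbb C$, with the usual complex operations, is isomorphic to an elementary extension of $M$.*
2. *Some elementary extension of $M$ has a copy on the Baire space in which every polynomial equation defines a closed set. In particular, addition and multiplication have closed graphs.*

Weakening $\mathrm I\Delta_0$ to $\mathrm{PA}^-$ is by itself a small gain, which can be extracted from Arnautov's theorem on topologizing countable rings [Ar]. The substance of these results is the passage to uncountable spaces.

We use an Ehrenfeucht–Mostowski model indexed by $\mathbb R$. The key fact is that polynomial equations survive when indices collide (Lemma 3). Its proof is a chain-condition argument of the kind studied by Pillay and Srour [PS]. Other borrowed techniques are credited where they occur.

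## 2. The model

Fix a countable $M\models\mathrm{PA}^-$. Expand the ordered ring $\mathbb Z^M$ to a structure in a countable language with built-in Skolem functions and constants for all elements. By [EM], it has an elementary extension $R$ generated by order indiscernibles $(x_s)_{s\in\mathbb R}$, with $0<x_s<x_t$ for $s<t$. Let $N$ be the nonnegative part of $R$.

The group $\Gamma=\operatorname{Aut}(\mathbb R,<)$ acts on $R$ by automorphisms, with $\sigma x_s=x_{\sigma s}$, and fixes $\mathbb Z^M$ pointwise. It acts transitively on the set $[\mathbb R]^d$ of strictly increasing $d$-tuples, which we topologize as an open subset of $\mathbb R^d$. Since there are countably many terms, $R$ has countably many orbits.

A finite set $E\subset\mathbb R$ is a *support* of $a\in R$ if every $\sigma\in\Gamma$ fixing $E$ pointwise fixes $a$. Every element has a support. The following fact is familiar from Mostowski's ordered permutation model.

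**Lemma 1.** *Every $a\in R$ has a least support, denoted $\operatorname{supp}a$.*

*Proof.* It suffices to show that if $E,F$ are supports and $s\in E\setminus F$, then $E\setminus\{s\}$ is a support. List $E$ increasingly as $\bar e$. The formula $f(\sigma\bar e)=\sigma a$ defines a $\Gamma$-equivariant map on $[\mathbb R]^{|E|}$.

Some $\sigma$ moves $s$ and fixes the rest of $E\cup F$. Hence $f$ agrees on two distinct tuples that differ only in the position of $s$. All unordered pairs of this form lie in one $\Gamma$-orbit, so $f$ agrees on every such pair. Thus $E\setminus\{s\}$ is a support. ∎

Each orbit is therefore the image of an equivariant injection $f:[\mathbb R]^d\to R$ such that $\operatorname{supp}f(\bar s)$ is the set of entries of $\bar s$. We call these countably many maps *cells*, allowing $d=0$. The map $s\mapsto x_s$ is a cell.

For $Y\subseteq\mathbb R$ put
$$R_Y=\{a\in R:\operatorname{supp}a\subseteq Y\},\qquad N_Y=N\cap R_Y.$$
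The set $R_Y$ contains $\mathbb Z^M$ and is closed under all functions of the Skolemized language. Hence $M\prec N_Y\prec N$ and $R_Y=\mathbb Z^{N_Y}$. If $Y$ is countable, so is $R_Y$.

**Lemma 2.** *The elements $x_s$ with $s\notin Y$ are algebraically independent over $R_Y$.*

*Proof.* Suppose that $x_s$ is a root of a nonzero polynomial over $R$ whose coefficients have supports omitting $s$. Moving $s$ while fixing these supports gives infinitely many roots. This is impossible in a domain. The lemma follows by induction on the number of variables. ∎

Let $a=f(\bar s)$ for a cell $f$. If $\pi$ is a real-valued map that is strictly increasing on $\operatorname{supp}a$, write $a^\pi=f(\pi\bar s)$.

**Lemma 3 (collisions).** *Let $a_1,\dots,a_k\in R$ and $E=\bigcup_i\operatorname{supp}a_i$. Let $\pi:E\to\mathbb R$ be nondecreasing, and injective on each $\operatorname{supp}a_i$. For every $p\in\mathbb Z[X_1,\dots,X_k]$,*
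$$p(a_1,\dots,a_k)=0\quad\Longrightarrow\quad p(a_1^\pi,\dots,a_k^\pi)=0.$$

*Proof.* If $\pi$ is injective, it extends to an element of $\Gamma$ and we are done. In general we can merge neighboring points one pair at a time. So assume that $u<v$ are neighbors in $E$, no $\operatorname{supp}a_i$ contains both, $\pi(v)=u$, and $\pi$ fixes the other points.

Choose an open interval $J$ with $J\cap E=\{u,v\}$. For $t\in J$, let $\bar a(t)$ list the arguments whose support contains $u$, with $u$ replaced by $t$. Define $\bar b(t)$ similarly using $v$, and let $\bar c$ list the remaining arguments. Expanding $p$ into monomials, write
$$p(\bar a(t),\bar b(t'),\bar c)=A(t)\cdot B(t'),\qquad A(t),B(t')\in R^m.$$
Applying $\Gamma$ to the hypothesis shows that this dot product vanishes whenever $t<t'$ in $J$.

Take $t_0<\dots<t_m$ in $J$. Over the fraction field of $R$, some $A(t_j)$ lies in the span of the $A(t_i)$ with $i<j$. Therefore $A(t_j)\cdot B(t_j)=0$. Now apply an element of $\Gamma$ that fixes $E\setminus\{u,v\}$ and takes $t_j$ to $u$. ∎

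To make the standard numbers dense, we use a generic sequence, as in Markov's method of topologizing countable groups.

**Lemma 4.** *There are natural numbers $k_0<k_1<\cdots$ such that, for each nonzero $q\in R[T_1,\dots,T_m]$, there is a threshold $j$ with*
$$q(k_{j_1},\dots,k_{j_m})\ne0\qquad\text{whenever }j\le j_1<\dots<j_m.$$
*The same threshold works for the whole $\Gamma$-orbit of $q$.*

*Proof.* The last statement holds because $\Gamma$ fixes the integers. Every orbit of polynomials contains one over the countable ring $R_{\mathbb Q}$, so it suffices to treat those.

Exhaust the nonzero polynomials over $R_{\mathbb Q}$, each with a specified list of variables $T_1,\dots,T_m$, by finite sets $\mathcal Q_0\subseteq\mathcal Q_1\subseteq\cdots$. Arrange that each $\mathcal Q_j$ is closed under taking nonzero coefficients with respect to the last variable. Choose $k_j$ larger than its predecessors and not a root of any nonzero polynomial of the form
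$$q(k_{j_1},\dots,k_{j_{m-1}},T),\qquad q\in\mathcal Q_j,\quad j_1<\dots<j_{m-1}<j.$$
This excludes finitely many values. Induction on $m$ shows that $j$ is a threshold for every $q\in\mathcal Q_j$. ∎

We consider three kinds of sequences $(a_n)$ in $R$ with a *designated limit* $a\in R$:

- **(A)** $a_n=f(\bar s_n)$ and $a=f(\bar s)$, where $f$ is a cell and $\bar s_n\to\bar s$ in $[\mathbb R]^d$. This includes a constant sequence with its value as limit.
- **(B)** $a_n=x_{s_n}$ with $|s_n|\to\infty$, and $a$ is arbitrary.
- **(C)** $a_n=k_{j_n}$ with $j_n\to\infty$, and $a$ is arbitrary.

A family of such sequences is *consistent* if any two of kind (B), or any two of kind (C), that agree infinitely often have the same designated limit.

**Lemma 5.** *Let $(a^1_n),\dots,(a^k_n)$ be a consistent family with designated limits $a^1,\dots,a^k$, and let $p$ be an integer polynomial. If $p(a^1_n,\dots,a^k_n)=0$ for all $n$, then $p(a^1,\dots,a^k)=0$.*

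*Proof.* Pass to a subsequence on which any two sequences of kind (B) are identical or everywhere different, and likewise for kind (C). Arrange also that the indices of the sequences of kind (C) have a fixed relative order. By consistency we may identify the variables of identical sequences of these kinds. Write the equations as
$$p(\bar c_n,\bar b_n,\bar a_n)=0,$$
where the blocks have kinds (C), (B), (A), respectively.

The orbit of the polynomial $p(\bar T,\bar b_n,\bar a_n)$ depends only on the order pattern of the real indices involved. So only finitely many orbits occur. By Lemma 4, this polynomial is zero for large $n$.

For large $n$, the indices of $\bar b_n$ are distinct and lie outside the supports of $\bar a_n$, which stay in a bounded set. By Lemma 2, $p(\bar T,\bar U,\bar a_n)$ is then the zero polynomial.

Finally, send each entry of each index tuple of $\bar a_n$ to the corresponding entry of the limit tuple. For large $n$ this is a well-defined nondecreasing map, injective on each support. Apply Lemma 3 to each coefficient of $p(\bar T,\bar U,\bar a_n)$. It follows that $p(\bar T,\bar U,\bar a)$ is the zero polynomial. Substitute the remaining designated limits. ∎

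## 3. A topology making the operations continuous

Let $D$ be either $N$ or $R$. The construction is carried out separately for the two choices. Put $D_Y=D\cap R_Y$.

Call $P\in\mathbb Z[X_1,\dots,X_k]$ *admissible* if $P(D^k)\subseteq D$. Admissible polynomials are closed under substitution. They include $X$, $X+Y$, $XY$, $(X-Y)^2$, and
$$\Lambda(X,Y,Z)=X+Z(Y-X)+Z(Z-1)(X-Y)^2.$$
Indeed,
$$\Lambda(x,y,0)=x,\qquad\Lambda(x,y,1)=y,\qquad\Lambda(x,x,z)=x,\tag{1}$$
and for $z\ge2$, discreteness of the order gives $z(z-1)(x-y)^2\ge z|x-y|$.

Partition $\mathbb N$ into infinite sets $I_z$, indexed by $z\in D_{\mathbb Q}$. Fix an increasing homeomorphism $\rho:(0,1)\to\mathbb R$. A *box* is a product of compact intervals with rational endpoints that is contained in some $[\mathbb R]^d$. The *basic charts* are the following countably many maps from compact metrizable spaces into $D$:

- the restrictions to boxes of the cells with image in $D$;
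- the map $\gamma:[0,1]\to D$ given by $\gamma(0)=0$, $\gamma(1)=1$, and $\gamma(t)=x_{\rho(t)}$ otherwise;
- for each $z\in D_{\mathbb Q}$, the map on the one-point compactification $I_z\cup\{\infty\}$ given by $j\mapsto k_j$ and $\infty\mapsto z$.

The images of the charts of the first type cover $D$.

**Lemma 6.** *For basic charts $c_1,\dots,c_k$ and an integer polynomial $p$, the set*
$$\{(w_1,\dots,w_k):p(c_1(w_1),\dots,c_k(w_k))=0\}$$
*is closed in the product of their domains.*

*Proof.* Take a sequence in this set converging to $(w_1,\dots,w_k)$. After passing to a subsequence, its image in coordinate $i$ has kind (A), (B) or (C), with designated limit $c_i(w_i)$. Kind (B) arises only at the endpoints of $\gamma$, and kind (C) only at the points $\infty$.

Two sequences of kind (B) that agree infinitely often approach the same endpoint. Two of kind (C) that agree infinitely often use the same $I_z$. So the family is consistent, and Lemma 5 applies. ∎

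A *chart* is a map $(w_1,\dots,w_k)\mapsto P(c_1(w_1),\dots,c_k(w_k))$, where $P$ is admissible and the $c_i$ are basic charts. Enumerate the charts. Let $e_n:E_n\to D$ be the disjoint union of the first $n$, and give $K_n=e_n(E_n)$ the quotient topology.

By Lemma 6, the equivalence relation $e_n(w)=e_n(w')$ is closed. Hence $K_n$ is compact and metrizable. The inclusion $K_n\to K_{n+1}$ is a continuous injection, and so an embedding.

Give $D=\bigcup_nK_n$ the direct limit topology $\tau$. We use the standard properties of direct limits of increasing sequences of compact Hausdorff spaces [FT]. The limit is Hausdorff and contains each $K_n$ as a subspace. Every compact subset lies in some $K_n$. The product topology on $D^k$ is the direct limit topology of the $K_n^k$.

**Proposition 7.** *In $(D,\tau)$:*

1. *all charts and all admissible polynomials are continuous;*
2. *$\mathbb N$ is dense;*
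3. *on each $K_n$ the sizes of supports are bounded, and $K_n$ is finite-dimensional.*

*Proof.* (1) Charts are continuous by construction. If $P$ is admissible, then $P\circ e_n^k$ is a finite disjoint union of charts, so it is continuous. The map $e_n^k:E_n^k\to K_n^k$ is a quotient map, being a continuous surjection between compact Hausdorff spaces. Thus $P$ is continuous on every $K_n^k$, and hence on $D^k$.

(2) Each $z\in D_{\mathbb Q}$ is the limit of $(k_j)_{j\in I_z}$. The box charts show that $D_{\mathbb Q}$ is dense.

(3) Support sizes are bounded on the image of each basic chart, hence on the image of each chart. Let $r$ be a bound on $K_n$. Then $K_n$ is covered by countably many compact sets $f(B)$, where $f$ is a cell and $B$ is a box of dimension at most $r$. Each $f|_B$ is an embedding. The countable closed sum theorem [En] gives $\dim K_n\le r$. ∎

## 4. The spaces $\mathbb R^\infty$ and $\ell^2_f$

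**Lemma 8.** *Let $L$ be a finite-dimensional compact metrizable space, and let $B\subseteq L$ be nonempty and closed. Every embedding $g:B\to(D,\tau)$ extends to an embedding of $L$.*

*Proof.* We may assume $L\subseteq[0,1]^d$.

*Step 1: a continuous extension.* We adapt Dugundji's extension method, with $\Lambda(x,y,\gamma(t))$ in place of convex combinations.

Cover $L\setminus B$ by the open balls with centers $c\in L\setminus B$ and radii $\operatorname{dist}(c,B)/2$. Since $\dim(L\setminus B)\le d$, Ostrand's theorem [En] gives a refining open cover $\mathcal U_0\cup\dots\cup\mathcal U_d$ in which each $\mathcal U_i$ consists of pairwise disjoint sets. Put $V_i=\bigcup\mathcal U_i$. By normality, there are continuous maps $\varphi_i:L\setminus B\to[0,1]$ such that $\max_i\varphi_i=1$ everywhere and the closure of $\{\varphi_i>0\}$ in $L\setminus B$ lies in $V_i$.

For $U\in\mathcal U_i$, choose one of the balls containing it. Let $c_U$ be its center, and let $b_U\in B$ be a point nearest to $c_U$. Define $r_i(a)=b_U$ for $a\in U\in\mathcal U_i$. At other points $a\in L\setminus B$, let $r_i(a)$ be a nearest point of $B$. Then $r_i$ is locally constant on $V_i$, and
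$$|r_i(a)-b|\le4|a-b|\qquad(a\in L\setminus B,\ b\in B).\tag{2}$$
This is clear outside $V_i$. For $a\in U$, put $\delta=\operatorname{dist}(c_U,B)$. Then $\delta\le\delta/2+|a-b|$ and $|b_U-b|\le3\delta/2+|a-b|$, which gives (2).

On $L\setminus B$ define
$$F_{-1}=0,\qquad F_i=\Lambda(F_{i-1},\,g\circ r_i,\,\gamma\circ\varphi_i)\quad(0\le i\le d).$$
Inductively, $F_i$ is continuous: it is continuous on $V_i$, and equals $F_{i-1}$ off the closure of $\{\varphi_i>0\}$. Let $F$ be $F_d$ on $L\setminus B$ and $g$ on $B$.

Suppose $a_n\to b\in B$ with $a_n\notin B$. Every subsequence has a further subsequence along which all $\varphi_i(a_n)$ converge and $\varphi_j(a_n)=1$ for a fixed $j$. By (2), $g(r_i(a_n))\to g(b)$ for every $i$. Along this subsequence, (1) gives $F_j(a_n)=g(r_j(a_n))\to g(b)$. Continuity of $\Lambda$ and the identity $\Lambda(x,x,z)=x$ then give $F_i(a_n)\to g(b)$ successively for all $i\ge j$. Hence $F$ is continuous.

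*Step 2: making it injective.* The set $F(L)$ is compact, so the supports of its elements have size at most some $r$.

For small $\varepsilon>0$, the map $a\mapsto\varepsilon\operatorname{dist}(a,B)\,(1,a)$ takes $L$ into $[0,\frac12]^{d+1}$. It vanishes exactly on $B$ and is injective off $B$. Repeat each coordinate $2r+1$ times to obtain $u:L\to[0,\frac12]^m$. Define
$$G(a)=F(a)+\sum_{j=1}^m\bigl(x_{j+u_j(a)}-x_j\bigr)^2.$$
This is a continuous map into $D$ extending $g$.

Suppose that $G(a)=G(a')$ and $u(a)\ne u(a')$. These two vectors differ in at least $2r+1$ coordinates. So we can choose $j$ with, say, $u_j(a)>u_j(a')$, such that $[j,j+\frac12]$ misses the supports of $F(a)$ and $F(a')$. Put $s=j+u_j(a)$. Then $G(a)=G(a')$ is a monic quadratic equation for $x_s$ over $R_{\mathbb R\setminus\{s\}}$, contrary to Lemma 2.

Thus $G(a)=G(a')$ implies $u(a)=u(a')$. Either $a=a'$, or both points lie in $B$, where $g$ is injective. So $G$ is injective, and hence an embedding. ∎

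**Proposition 9.** *$(D,\tau)$ is homeomorphic to $\mathbb R^\infty$.*

*Proof.* This follows from Sakai's characterization of $\mathbb R^\infty$ [S]. We include the short argument.

The space $\mathbb R^\infty$ is the direct limit of the cubes $[-n,n]^n$. It also has the extension property of Lemma 8: extend by Tietze's theorem, and append the map $u$ above in unused coordinates.

Start with a map between two singletons. Alternately extend it to an embedding of a larger $K_n$ into $\mathbb R^\infty$, and extend its inverse to an embedding of a larger cube into $D$. Let the indices tend to infinity. The union is a bijection that is continuous on every $K_n$ and whose inverse is continuous on every cube. ∎

**Proposition 10.** *There is a topology $\tau'\subseteq\tau$ such that $(D,\tau')$ is homeomorphic to $\ell^2_f$ and every admissible polynomial is continuous for $\tau'$.*

*Proof.* Identify $(D,\tau)$ with $\mathbb R^\infty$. This gives $D$ a real vector space structure, unrelated to its arithmetic.

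The open balls of the norms $\|v\|=\max_i|v_i|/\varepsilon_i$, with all $\varepsilon_i>0$, form a base for $\tau$. Indeed, these balls are open and translations are homeomorphisms. Given an open set $O\ni0$, compactness lets us choose the $\varepsilon_i$ successively so that $\prod_{i\le n}[-\varepsilon_i,\varepsilon_i]\subseteq O$ for all $n$.

Every open subset of $(D,\tau)^k$ is $\sigma$-compact. It is therefore a countable union of products of such balls.

Construct increasing countable families $\mathcal N_l$ of these norms, starting with a single norm. The topology generated by $\mathcal N_l$ has a countable base. For each member $W$ of that base and each admissible $P$, write $P^{-1}(W)$ as a countable union of products of balls. Add the norms used to obtain $\mathcal N_{l+1}$.

Let $\tau'$ be generated by $\bigcup_l\mathcal N_l$. All admissible polynomials are continuous for $\tau'$, and $(D,\tau')$ is a metrizable topological vector space of algebraic dimension $\aleph_0$. Curtis, Dobrowolski and Mogilski [CDM] proved that every such space is homeomorphic to $\ell^2_f$. ∎

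Since $\tau'\subseteq\tau$, the set $\mathbb N$ remains dense and the charts remain continuous. This proves Theorem A for $\mathbb R^\infty$ and $\ell^2_f$, with $M^*=N$.

## 5. Ample spaces

Fix an ample space $X$. Let $\mathcal C$ be the class of spaces homeomorphic to closed subspaces of $X$. It is closed under finite products and closed subspaces.

Call a nonempty zero-dimensional separable metrizable space $Z$ *$X$-like* if:

- $Z$ is a countable union of closed nowhere dense sets belonging to $\mathcal C$;
- every nonempty open subset of $Z$ contains a copy of $X\times X$ that is closed in $Z$.

The space $X$ itself is $X$-like. The next lemma is a version of the known uniqueness theorems for meager zero-dimensional spaces (see [vE]). We prove it by the method of Knaster and Reichbach [KR].

**Lemma 11.** *Any two $X$-like spaces $Z,Z'$ are homeomorphic.*

*Proof.* Embed both spaces in $2^\omega$ with its usual metric. Since $X$ has no isolated points, $X\times\{x\}$ is nowhere dense in $X\times X$. So every nonempty open subset of $Z$ or $Z'$ contains a closed nowhere dense copy of each member of $\mathcal C$.

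Let $U\subseteq Z$ and $U'\subseteq Z'$ be clopen. Let $h:P\to P'$ be a homeomorphism between nonempty closed nowhere dense subsets of $U$ and $U'$. We claim that there are partitions $(V_i)_{i\in\mathbb N}$ of $U\setminus P$ and $(V_i')_{i\in\mathbb N}$ of $U'\setminus P'$ into nonempty clopen sets, and points $q_i\in P$, such that
$$\operatorname{diam}(V_i\cup\{q_i\})\to0,\qquad\operatorname{diam}(V_i'\cup\{h(q_i)\})\to0.\tag{3}$$

Let the $V_i$ be the nonempty traces on $U$ of the maximal cylinders missing $P$. There are infinitely many, since $P$ is not open. Choosing $p_i\in P$ in the parent cylinder gives $\operatorname{diam}(V_i\cup\{p_i\})\to0$. Define $W_j$ and $p_j'$ in the same way for $U'$ and $P'$.

Every neighborhood of a point of $P$ contains infinitely many $V_i$, and similarly for $P'$ and the $W_j$. Hence there are injections $\phi,\psi:\mathbb N\to\mathbb N$ with
$$\operatorname{diam}(W_{\phi(i)}\cup\{h(p_i)\})<2^{-i},\qquad\operatorname{diam}(V_{\psi(j)}\cup\{h^{-1}(p_j')\})<2^{-j}.$$
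The Schröder–Bernstein construction gives a bijection $\alpha$ such that, for each $i$, either $\alpha(i)=\phi(i)$ or $\psi(\alpha(i))=i$. Put $V_i'=W_{\alpha(i)}$. Take $q_i=p_i$ in the first case, and $q_i=h^{-1}(p'_{\alpha(i)})$ otherwise. This proves the claim.

By (3), any bijection $U\to U'$ that extends $h$ and maps each $V_i$ onto $V_i'$ is continuous at the points of $P$. Its inverse is continuous at the points of $P'$.

Write $Z=\bigcup_nZ_n$ and $Z'=\bigcup_nZ_n'$ as in the definition, and start with the single pair $(Z,Z')$. At stage $2n$, treat each current pair $(U,U')$ as follows. Let $P=U\cap Z_n$, or a singleton in $U$ if this intersection is empty. Choose a homeomorphism $h$ from $P$ onto a closed nowhere dense subset of $U'$. Replace $(U,U')$ by the pairs $(V_i,V_i')$. At stage $2n+1$, do the same from the other side, using $Z_n'$.

Every point of either space is eventually treated. The union of the maps $h$ is therefore a bijection $Z\to Z'$, and it maps $U$ onto $U'$ for every pair that occurs. By the preceding observation it is a homeomorphism. ∎

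**Completion of the proof of Theorem A.** Choose $Y\subset\mathbb R$ homeomorphic to $X$, and give $D_Y$ the subspace topology from $\tau'$. Its operations are continuous. It contains $\mathbb N$, so it is dense in $(D,\tau')$ and has no isolated points. We show that it is $X$-like.

Let $f:[\mathbb R]^d\to D$ be a cell and $B$ a box in its domain. The map $f|_B$ is an embedding with compact image. Thus
$$f(B)\cap D_Y=f(B\cap Y^d)$$
is closed in $D_Y$ and belongs to $\mathcal C$. It is nowhere dense, because it is a singleton if $d=0$ and misses $\mathbb N$ if $d>0$. Countably many such sets cover $D_Y$. By the countable closed sum theorem, $D_Y$ is also zero-dimensional.

Now let $O\in\tau'$ and $a\in O\cap D_Y$. Fix $t\in Y$ and define
$$\theta:\mathbb R\to D,\qquad\theta(s)=a+(x_s-x_t)^2.$$
This map is continuous and $\theta(t)=a$. By Lemma 2 it is injective, and $\theta(s)\in D_Y$ exactly when $s\in Y$. Choose a compact interval $J$ with $t$ in its interior and $\theta(J)\subseteq O$. Then $\theta(J)\cap D_Y$ is a closed copy of $J\cap Y$. Since $Y$ is ample, it contains a closed copy of $X\times X$.

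By Lemma 11, $D_Y$ is homeomorphic to $X$. Take $M^*=N_Y$. ∎

## 6. The corollaries

We use the theorem of Alexandroff and Urysohn [AU]: a nonempty zero-dimensional $\sigma$-compact metrizable space that is nowhere locally compact and has no nonempty countable open subset is homeomorphic to $\mathbb Q\times2^\omega$.

**Proof of Corollary B.** Let $C$ be the middle-thirds Cantor set. The set $\mathbb Q+C$ is dense, meager and $F_\sigma$ in $\mathbb R$, and it is homeomorphic to $\mathbb Q\times2^\omega$ by [AU]. Apply Theorem A to it. The copy of $M$, or of $\mathbb Z^M$, is a countable dense subset of $\mathbb R$. By Cantor's theorem, an increasing homeomorphism of $\mathbb R$ carries this subset onto $\mathbb Q$. Transport the operations along it. ∎

**Proof of Corollary C.** (1) The discrete space $\mathbb N$ supports every countable model and its ring. Theorem A covers the other two spaces.

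Conversely, let $X$ be an $F_\sigma$ set that supports the ring of a model $M'\models\mathrm{PA}$, or is homogeneous and supports $M'$ itself. In the ring case, translations show that $X$ is homogeneous too. If $X$ is countable, it is either discrete or has no isolated points. So it is homeomorphic to $\mathbb N$ or $\mathbb Q$.

Suppose that $X$ is uncountable and locally compact, hence Polish. If $X$ supports $M'$, this contradicts Glazer's theorem. In the ring case, $M'$ is the set of sums of four squares, so it is $\sigma$-compact. Its complement $-1-M'$ is also $\sigma$-compact. Thus $M'$ is an uncountable $G_\delta$ subset of $X$, and Glazer's theorem is again contradicted.

So an uncountable $X$ is not locally compact, and by homogeneity it is nowhere locally compact. It therefore contains no interval and is zero-dimensional. By homogeneity and the Lindelöf property, it has no nonempty countable open subset. Now apply [AU].

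(2) A one-point space supports no model, and the spaces $\mathbb R^n$ are excluded by [EHW]. In dimension $\aleph_0$, the space is homeomorphic to $\ell^2_f$ by [CDM], so Theorem A applies. ∎

## 7. Proof of Theorem D

### A σ-compact model inside $\mathbb C$

We first note that if $B$ is a finitely generated domain of characteristic zero, then the injective homomorphisms are dense in $\operatorname{Hom}(B,\mathbb C)$ for pointwise convergence. This space is the complex affine algebraic set defined by $B\otimes_{\mathbb Z}\mathbb C$, with its Euclidean topology. By flatness, each nonzero $b\in B$ is a non-zero-divisor of that algebra, so it lies in no minimal prime. Its zero set is therefore a proper algebraic subset of each irreducible component, and so is nowhere dense. The Baire category theorem gives the claim.

We now use a fusion argument in the style of Mycielski. Identify the Cantor set $C\subset\mathbb R$ with $2^\omega$, ordered lexicographically. Let $\pi_n:C\to C$ replace all digits after the first $n$ by zeros. It is nondecreasing and locally constant, with finite image $C_n$.

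Enumerate the cells. Let $S_n$ consist of those $a\in R_C$ that lie in one of the first $n$ cells and on whose support $\pi_n$ is injective. The sets $S_n$ increase to $R_C$. For $a\in S_n$ write $a^{(n)}=a^{\pi_n}$. For fixed $n$ there are finitely many such values.

We construct ring embeddings $\iota_n:R_{C_n}\to\mathbb C$ such that
$$|\iota_{n+1}(a^{(n+1)})-\iota_n(a^{(n)})|\le2^{-n-2}\delta_n\qquad(a\in S_n).\tag{4}$$
Here $\delta_n>0$ is the minimum of $1$ and the numbers $|\iota_m(a^{(m)})|$ for $m\le n$ and $0\ne a\in S_m$.

Choose any embedding $\iota_0$. Given $\iota_n$, let $H$ be the finite set $S_n\cap R_{C_{n+1}}$. By Lemma 3, the map $b\mapsto b^{(n)}$ on $H$ extends to a homomorphism $\mathbb Z[H]\to R_{C_n}$. Approximate its composite with $\iota_n$, to within $2^{-n-2}\delta_n$ on $H$, by an injective homomorphism. Extend this to an embedding $\iota_{n+1}$ of the countable domain $R_{C_{n+1}}$, using that $\mathbb C$ is algebraically closed of uncountable transcendence degree. For $a\in S_n$ we have $a^{(n+1)}\in H$ and $(a^{(n+1)})^{(n)}=a^{(n)}$, so (4) holds.

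Put $\iota(a)=\lim_n\iota_n(a^{(n)})$. On any finite union of supports, $\pi_n$ is eventually injective and so agrees with an element of $\Gamma$. Hence $\iota$ is a ring homomorphism. For $0\ne a\in S_n$, (4) gives $|\iota(a)|\ge\delta_n/2$, so $\iota$ is injective.

Let $f$ be one of the first $n$ cells. The increasing tuples from $C$ on which $\pi_n$ is injective form a compact subset of its domain. There $\iota\circ f$ is a uniform limit of locally constant functions, so it is continuous. Thus each $\iota(S_n\cap N)$ is compact. Their union $\iota(N_C)$ is the required uncountable $\sigma$-compact model. ∎

### Closed graphs on the Baire space

Let $\mathbb P$ be the set of irrationals. Partition $\mathbb N$ into infinite sets $J_z$, indexed by $z\in N_\varnothing$. Topologize $N_{\mathbb P}$ as the disjoint sum of the following countably many spaces:

- the sets $f([\mathbb R]^d\cap\mathbb P^d)$, for the cells $f$ in $N$ with $d\ge1$ other than $s\mapsto x_s$;
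- the set $\{x_s:s\in\mathbb P,\ s<0\}$;
- for each $z\in N_\varnothing$, the set $\{z\}\cup\{x_s:s\in\mathbb P,\ \lfloor s\rfloor\in J_z\}$.

Points with nonempty support have the neighborhoods given by their real parameters. A basic neighborhood of $z\in N_\varnothing$ consists of $z$ and those $x_s$ in its summand with $s>n$, for some $n$.

Summands of the first two types are nonempty open subsets of powers of $\mathbb P$, so they are homeomorphic to $\omega^\omega$. So are those of the third type: send $z$ to the zero sequence, and send the $n$th interval of irrationals onto the sequences beginning with exactly $n$ zeros. Hence $N_{\mathbb P}$ is homeomorphic to $\omega^\omega$.

Every convergent sequence has a subsequence of kind (A) or (B), with its actual limit as designated limit. Two such sequences of kind (B) that agree infinitely often use the same $J_z$, so they have the same limit. By Lemma 5, every polynomial equation defines a closed set. ∎
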